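# Exact phase diagram of a non-hermitian kicked model: A sum rule and the semiclassical limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the zero-quasienergy localization transition in the non-hermitian kicked model of Satija and Pattanayak, for every complex kick $K$, every kinetic parameter $0<L<\pi/2$ and every irrational $\hbar/2\pi$. We prove that the inverse localization length is the Green function of the extended phase in the $1/K$ plane. The critical line is analytic and obeys a sum rule independent of $\hbar$. For real kicks it converges to the semiclassical line $K=\tan L$ with error $O(\hbar^2)$, and an imaginary kick is equivalent to a real one with $\hbar$ shifted by $\pi$. For small $L$, non-hermiticity moves the critical line toward the semiclassical one when $\cos\hbar<0$, as was seen numerically, but away from it when $\cos\hbar>0$. The reported approach therefore reflects the chosen value of $\hbar$ rather than decoherence.

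---

Coupling to an environment is widely held to be what allows a chaotic quantum system to behave classically [1]. Since open systems are hard to solve, it is tempting to replace the environment by a non-hermitian term in the Hamiltonian. Such terms can indeed destroy localization, a quantum interference effect [2]. Satija and Pattanayak [3] tested the idea on a kicked model with a localization transition. With $\hbar/2\pi$ equal to the golden mean, their numerical critical line moved toward its semiclassical counterpart as the kick was made complex. They read this as a signature of decoherence.

Avila's global theory [4] has since given exact results for several non-hermitian quasiperiodic chains, including the generalized Aubry–André and Maryland models [5,6]. There the Lyapunov exponent is read off from the limit of a large imaginary phase. This is not possible in the kicked model, whose potential has poles at infinitely many heights. For general analytic potentials the theory gives a stratification by an integer, the acceleration, but does not say which values occur. Ge, Jitomirskaya and You [7] singled out the case of acceleration one, which includes small perturbations of the Harper model. On the semiclassical side, Chatterjee, Mandal and Modak [8] found that classical trajectories generally miss the transition in two non-hermitian Aubry–André chains. Klopp and Oltman [9] derived WKB quantization rules for the cosine potential with nonreal coupling.

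In this paper we prove that the acceleration of the kicked model never exceeds one in the parameter range of Ref. [3]. This determines the structure of the whole phase diagram and yields a sum rule for it. We then establish the semiclassical limit and compute the effect of non-hermiticity. The results explain the observation of Ref. [3] and show that it reverses at other values of $\hbar$. To our knowledge they are the first proved statements about this critical line.

The model has a kinetic term proportional to $\cos p$ and a kick proportional to $\arctan(K\cos x)$. At zero quasienergy, the mapping of Ref. [10] turns it into the lattice equation

$$
\psi_{m+1}+\psi_{m-1}+\frac{2}{K}\tan[L\cos(\theta+m\hbar)]\,\psi_m=0. \tag{1}
$$

Our $K$ and $L$ are the barred parameters of Ref. [3]. Throughout, $K$ is complex, $0<L<\pi/2$, and $\hbar/2\pi$ is irrational. The classical orbits $K\cos p+\tan(L\cos x)=0$ change their topology at $K=\tan L$. The semiclassical line is $|K|=\tan L$, with the extended phase at larger $|K|$.

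We study Eq. (1) through its transfer matrices at complex phase. Put $\lambda=1/K$, $z=x+iy$ and $t=L\cos z$. Let $\langle\cdot\rangle$ denote the mean over $x\in[0,2\pi]$, and let $u_+=\max(u,0)$. Define

$$
A(z)=\begin{pmatrix}v(z)&-1\\1&0\end{pmatrix},\qquad v=-2\lambda\tan t,
$$

$$
\Gamma(y)=\lim_{N\to\infty}\frac1N\big\langle\log\|A(z+(N-1)\hbar)\cdots A(z)\|\big\rangle\ge0. \tag{2}
$$

The inverse localization length is $\gamma=\Gamma(0)$, and we call the parameters localized when $\gamma>0$. The function $\Gamma$ is even, because $v$ is even and $A^T=\sigma A\sigma$ with $\sigma=\mathrm{diag}(1,-1)$. The poles of $v$ lie at the heights $\pm y_j$, where

$$
L\cosh y_j=(2j+1)\pi/2,\qquad j=0,1,\dots
$$

We use the following facts about analytic $SL(2,\mathbb C)$ cocycles over an irrational rotation. They apply in any strip free of poles.

* $\Gamma$ is convex and piecewise affine, with integer slopes. The slope is the acceleration [4].
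* If $\Gamma$ is positive and affine near $y$, the cocycle is uniformly hyperbolic on that line and has a unique analytic unstable direction. Uniform hyperbolicity persists under perturbation, and the exponent is then pluriharmonic in holomorphic parameters [4].
* The exponent is continuous in the cocycle [11].

To cross the poles we clear the denominator, as is done for the Maryland model [12]. If $s=L\cos(x_s+iy_s)$ with $y_s\ge0$, Jensen's formula gives

$$
\langle\log|t-s|\rangle=\log(L/2)+\max(|y|,y_s). \tag{3}
$$

The product formula for the cosine then gives $\langle\log|\cos t|\rangle=\text{const}+2\sum_j(|y|-y_j)_+$. The matrix $A\cos t$ is entire, so its exponent is a limit of means of subharmonic functions. Hence

$$
\tilde\Gamma(y)=\Gamma(y)+2\sum_j(|y|-y_j)_+ \tag{4}
$$

is convex on the whole real line. In the same way,

$$
\langle\log|2\tan t|\rangle=\log K_*+y-2(y-y_0)_+\qquad(y\ge0,\ L\cosh y<\pi), \tag{5}
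$$

where

$$
K_*=e^{\langle\log|2\tan(L\cos x)|\rangle}
=L\prod_{j\ge1}\left(\frac{1+\sqrt{1-(2L/j\pi)^2}}{2}\right)^{2(-1)^j}. \tag{6}
$$

Since $|\tan(L\cos x)|<|\cos x|\tan L$ almost everywhere, $K_*<\tan L$. Pairing the factors $j=2,3$, then $j=4,5$, and so on, shows that $K_*<4L<2\pi$.

Three lemmas now restrict the slopes of $\Gamma$. The first uses the symmetry $v(z+\pi)=-v(z)$.

**Lemma 1.** *On $0<y<y_0$, wherever $\Gamma$ is positive and affine, its slope is odd.*

*Proof.* The cocycle is uniformly hyperbolic on such a line. Conjugation by $\mathrm{diag}(1,e^{iz})$ turns it into

$$
\hat A(z)=\begin{pmatrix}v(z)&-e^{-iz}\\ e^{i(z+\hbar)}&0\end{pmatrix},\qquad \hat A(z+\pi)=-\hat A(z).
$$

By uniqueness, the unstable direction of $\hat A$ is $\pi$-periodic. Being an analytic curve, it omits some point of the projective line. It is therefore spanned by a nonvanishing $\pi$-periodic vector $u(z)$, holomorphic in a thin strip about the line.

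Write $\hat A(z)u(z)=\nu(z)u(z+\hbar)$. The function $\nu$ is holomorphic and zero-free, and $\nu(z+\pi)=-\nu(z)$. Its winding number over a period $2\pi$ is thus odd. Near the line $\Gamma=\langle\log|\nu|\rangle$, whose derivative in $y$ is minus that winding number. ∎

The second lemma is a locator expansion along a complex line, in the spirit of large-coupling arguments such as Ref. [13]. Let $w=(w_1,\dots,w_{2n})$ run over the $\binom{2n}{n}$ closed nearest-neighbor walks on $\mathbb Z$ with $w_1=0$, and set

$$
a_n=-\frac{1}{2n\,4^n}\sum_w\Big\langle\prod_{j=1}^{2n}\cot[L\cos(z+w_j\hbar)]\Big\rangle. \tag{7}
$$

By Cauchy's theorem, $a_n$ does not depend on $y$ as long as $y>0$ and $L\cosh y<\pi$. The reflections $w\to-w$ and $x\to-x$ show that $a_n$ is real and even in $\hbar$. Exactly $n$ of the $w_j$ are odd, so $a_n(\hbar+\pi)=(-1)^na_n(\hbar)$.

**Lemma 2.** *Suppose that $y>0$, $y\ne y_0$, $L\cosh y<\pi$ and $\min_x|\tan t|>|K|$. Then*

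$$
\Gamma(y)=\log\frac{K_*}{|K|}+y-2(y-y_0)_++\mathrm{Re}\sum_{n\ge1}a_nK^{2n}. \tag{8}
$$

*Proof.* Up to sign, the four entries of the product in Eq. (2) are tridiagonal determinants on $N$, $N-1$ or $N-2$ consecutive sites. Each has the form $\det(1-U\Delta)\prod_m v_m$. Here $v_m=v(z+m\hbar)$, $U=\mathrm{diag}(1/v_m)$, and $\Delta$ is the adjacency matrix of the chain. By hypothesis $\|U\Delta\|\le|K|/\min|\tan t|<1$. Odd powers of $U\Delta$ have zero trace, so

$$
\log|\det(1-U\Delta)|=-\mathrm{Re}\sum_{n\ge1}\frac{\mathrm{Tr}(U\Delta)^{2n}}{2n}.
$$

After division by $N$ this series has a geometric majorant. By equidistribution its $n$th term tends to $\mathrm{Re}\,a_nK^{2n}$, uniformly in $x$. The factor $\prod v_m$ contributes $\langle\log|v|\rangle$, which is given by Eq. (5). All four entries therefore grow at the rate (8). ∎

The third lemma supplies two estimates whose ranges of $|K|$ together cover all kicks. Put

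$$
k=0.96\ \text{ for } L\le1,\qquad k=0.92\ \text{ for } 1<L<\pi/2,
$$

and define $y_a\in(y_0,y_1)$ by $L\cosh y_a=3\pi/4$.

**Lemma 3.** *(a) On the line $y=y_a$ we have $|\tan t|>k$. (b) If $|K|\ge k$, then $\Gamma(y_1)<y_1-y_0$.*

*Proof.* Write $t=a+ib$, so that $a=L\cosh y\cos x$ and $|b|=L\sinh y\,|\sin x|$. We have

$$
|\tan t|^2=\frac{\cosh2b-\cos2a}{\cosh2b+\cos2a},\qquad \tanh|b|\le|\tan t|\le\coth|b|.
$$

(a) If $|\cos x|\ge1/3$, then $\cos2a\le0$ and $|\tan t|\ge1$. Otherwise $b^2\ge\frac89\left(\frac{9\pi^2}{16}-L^2\right)$. This gives $|b|>2$ for $L\le1$ and $|b|>1.65$ for $L<\pi/2$. Finally, $\tanh2>0.96$ and $\tanh1.65>0.92$.

(b) We have $\log\|A\|=\operatorname{arcsinh}(|v|/2)$. Also $\operatorname{arcsinh}(r/k)\le\operatorname{arcsinh}(1/k)+\log r$ for $r\ge1$. Thus

$$
\Gamma(y_1)\le\operatorname{arcsinh}(1/k)+\langle h(B|\sin x|)\rangle,
$$

where $h=\log\coth$ and $B^2=9\pi^2/4-L^2>2\pi^2$.

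The series $h(b)=2\sum_{j\ \rm odd}e^{-2jb}/j$ gives $\int_0^\infty h\,db=\pi^2/8$ and $\int_0^\infty b^2h\,db=\pi^4/192$. With $c=\pi/2-1$ we have $\arcsin s\le s+cs^3$ on $[0,1]$. Since $h$ decreases to zero, integration by parts gives

$$
\langle h(B|\sin x|)\rangle\le\frac2\pi\int_0^\infty(1+3cs^2)h(Bs)\,ds=\frac{\pi}{4B}+\frac{c\pi^3}{32B^3}<0.184 .
$$

Now $\operatorname{arcsinh}(1/0.96)<0.911$ and $\operatorname{arcsinh}(1/0.92)<0.942$. Hence $\Gamma(y_1)<1.095$ for $L\le1$, and $\Gamma(y_1)<1.126$ for $L>1$.

On the other side,

$$
y_1-y_0=\operatorname{arccosh}\frac{3\pi}{2L}-\operatorname{arccosh}\frac{\pi}{2L}
$$

increases with $L$. It tends to $\log3>1.098$ as $L\to0$ and exceeds $1.2$ at $L=1$. ∎

We can now describe the phase diagram. It is governed by the single function

$$
F=\Gamma(y_0)-y_0\ \ge\ -y_0,
$$

which we regard as a function of $\lambda\in\mathbb C$.

**Theorem 1.** *For every $0<L<\pi/2$ and every irrational $\hbar/2\pi$, the following hold.*

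*(a) $\Gamma(y)=(F+|y|)_+$ for $|y|\le y_0$. In particular $\gamma=F_+$.*

*(b) For $0<|K|\le k$,*

$$
F=\log\frac{K_*}{|K|}+\mathrm{Re}\sum_{n\ge1}a_nK^{2n},\qquad |a_n|\le\binom{2n}{n}\frac{1}{2n\,(2k)^{2n}}. \tag{9}
$$

*(c) $F$ is continuous. The set $\{F>-y_0\}$ is connected. On it $F$ is harmonic in $\lambda$ and real-analytic jointly in $(\lambda,L)$, so Eq. (9) determines $F$ there by continuation.*

*(d) The extended phase $\{F<0\}$ is a finite union of bounded simply connected domains, one of which contains $\lambda=0$. The critical set $\{F=0\}$ is a finite union of analytic arcs, and it meets each ray from the origin in finitely many points.*

*(e) $\gamma$ is the Green function, with pole at infinity, of the compact set $E=\{\lambda:\gamma=0\}$. The logarithmic capacity of $E$ obeys the sum rule*

$$
\operatorname{cap}E=1/K_*(L),\qquad\text{independently of }\hbar. \tag{10}
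$$

*Proof.* (a) Suppose that the left slope of $\Gamma$ at $y_0$ is at least $3$. By convexity of $\tilde\Gamma$, the slope of $\Gamma$ is then at least $1$ throughout $(y_0,y_1)$, and so $\Gamma(y_1)\ge y_1-y_0$. If $|K|\ge k$, this contradicts Lemma 3(b). If $|K|\le k$, Lemmas 2 and 3(a) show that $\Gamma$ has slope $-1$ near $y_a$, again a contradiction.

Since $\Gamma$ is even and convex on $(-y_0,y_0)$, its slopes on $(0,y_0)$ therefore lie in $\{0,1,2\}$. Lemma 1 excludes the slope $2$, and it forces $\Gamma=0$ wherever the slope is $0$. This proves (a).

(b) Here $\tilde\Gamma$ has slope $1$ near $y_a$. By convexity $\Gamma$ decreases strictly on $(y_0,y_a)$, so $\Gamma(y_0)>0$. By (a), the slope just below $y_0$ is then $1$. Hence $\tilde\Gamma$ has slope $1$ on all of $(y_0,y_a)$, and $F=\tilde\Gamma(y_a)-y_a$. Equation (8) now gives the series. Evaluating Eq. (7) on the line $y_a$ gives the bound on $a_n$.

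(c) Put $g=F+y_0=\Gamma(y_0)\ge0$. For $0<y<y_0$, the exponent $\Gamma(y)$ is continuous in the parameters, and $|g-\Gamma(y)|\le y_0-y$ by (a). So $g$ is continuous.

Where $g>0$, choose $y$ slightly below $y_0$. The cocycle is uniformly hyperbolic on this line, for the given parameters and all nearby ones. There $F=\Gamma(y)-y$, which has the stated regularity.

By (b), $F=\log|K_*\lambda|+o(1)$ as $\lambda\to\infty$. So $\{g>0\}$ contains a neighborhood of infinity. By the maximum principle it has no bounded component, and it is therefore connected.

(d) The function $g$ is continuous, nonnegative and harmonic where positive, so it is subharmonic. The components of $\{F<0\}$ are bounded, and they are simply connected by the maximum principle. Each contains a zero of $g$, since otherwise $F$ would be harmonic in it and vanish on its boundary. The zero set of $g$ is compact and contains $\lambda=0$, so there are finitely many components.

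Near the compact set $\{F=0\}$, the function $F$ is harmonic and not locally constant, which gives the finitely many arcs. If a ray met this set infinitely often, analyticity would make $F$ vanish on the whole ray. This contradicts $F=-y_0$ at $\lambda=0$.

(e) The function $\gamma$ is continuous and vanishes on $E$. It is positive and harmonic off $E$, and it equals $\log|\lambda|+\log K_*+o(1)$ at infinity. These properties characterize the Green function and the capacity. ∎

Potential theory in the energy variable is a familiar tool for ergodic operators [14]. What is special here is that, in the coupling variable, the exponent is harmonic throughout the localized phase.

Theorem 1 allows re-entrant windows like the one seen in Ref. [3], but only finitely many on each ray. It also shows that the localization length diverges with exponent one under transverse approach to all but finitely many points of the critical set. The sum rule has a further consequence.

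**Corollary.** *For every $L$ and $\hbar$ as above, some critical kick satisfies $|K|\le K_*<\min(\tan L,2\pi)$.*

*Proof.* A disc of radius $r$ has capacity $r$. By Eq. (10), a point of $E$ of largest modulus therefore has $|\lambda|\ge1/K_*$. It lies on the boundary of $E$, where $F=0$. ∎

Thus the semiclassical line is never correct for all complex kicks. Its error becomes unbounded as $L\to\pi/2$, however small $\hbar$ may be. For hermitian kicks, in contrast, the correspondence does hold.

**Theorem 2.** *Fix $0<L<\pi/2$. For all sufficiently small $|\hbar|$ there is exactly one positive critical kick $K_c$. The model is localized for $0<K<K_c$ and extended for $K>K_c$, and*

$$
K_c=\tan L+O(\hbar^2).
$$

*Proof.* Equation (9) gives $F>0$ for $0<K\le K_1$. The bound $\Gamma(y_0)\le\langle\operatorname{arcsinh}|\lambda\tan t|\rangle$ and dominated convergence give $F<0$ for $K\ge K_2$. Here $K_1<\tan L<K_2$ can be chosen independently of $\hbar$.

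Choose $y\in(0,y_0)$ with $L\cosh y>\arctan K_2$. On this line, $t$ traces an ellipse inside the strip $|\mathrm{Re}\,t|<\pi/2$, where the tangent is injective. Hence $v\notin[-2,2]$ on the line, for all $K$ in a complex neighborhood of $[K_1,K_2]$. Let $\mu(z)$ be the root of $\mu+1/\mu=v$ with $|\mu|>1$. It is analytic and periodic.

An invariant direction $(r(z),1)$ of the cocycle, with multiplier $r(z)$, is a solution of

$$
r(z+\hbar)=v(z)-1/r(z).
$$

For small $\hbar$, this fixed-point problem is a contraction on a fixed small ball about $\mu$ in the supremum norm. The function $\mu-\hbar\mu'/(1-\mu^{-2})$ solves it up to $O(\hbar^2)$, and so lies within $O(\hbar^2)$ of the solution. Therefore

$$
\Gamma(y)=\langle\log|r|\rangle=\langle\log|\mu|\rangle-\tfrac{\hbar}{2}\big\langle\partial_x\log|\mu^2-1|\big\rangle+O(\hbar^2).
$$

The middle term vanishes by periodicity. Since $\Gamma(y)>0$, Theorem 1(a) gives $F=F_0+O(\hbar^2)$, where $F_0=\langle\log|\mu|\rangle-y$. Both $F$ and $F_0$ are harmonic in $K$, so the estimate also holds for their derivatives on $[K_1,K_2]$.

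To evaluate $F_0$ for real $K$, use

$$
\log|\mu|=\frac1{2\pi}\int_0^{2\pi}\log|v+2\cos p|\,dp .
$$

In the strip, $v+2\cos p$ equals $t-\arctan(K\cos p)$ times a zero-free holomorphic function of $t$. The mean logarithm of the modulus of that factor is affine and even in $y$, hence constant. Comparing the heights $y$ and $0$ by means of Eq. (3), we obtain

$$
F_0=\Big\langle G\Big(\frac{\tan(L\cos x)}{K}\Big)\Big\rangle-\Big\langle G\Big(\frac{\arctan(K\cos x)}{L}\Big)\Big\rangle, \tag{11}
$$

where $G(u)=\operatorname{arccosh}\max(1,|u|)$.

For $K<\tan L$ only the first term is nonzero, and for $K>\tan L$ only the second. So $F_0$ changes sign exactly at $\tan L$. At $K=(1-\epsilon)\tan L$, the first integrand is at least of order $\sqrt\epsilon$ on an interval of length of order $\sqrt\epsilon$. Thus $F_0\ge\text{const}\cdot\epsilon$, and the zero is simple. The theorem follows from the $C^1$ estimate on $F-F_0$. ∎

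For small $\hbar$, the critical kick in the Corollary must therefore be non-real. In the semiclassical regime itself, it is non-hermiticity that spoils the correspondence.

We turn to the effect found in Ref. [3]. Its origin is an elementary sublattice gauge transformation.

**Theorem 3.** *The models (1) with parameters $(K,\hbar)$ and $(iK,\hbar\pm\pi)$ have solutions with the same moduli at every site. In particular they have the same $F$.*

*Proof.* Put $\psi_m=\chi_m$ for even $m$ and $\psi_m=i\chi_m$ for odd $m$. Then $\chi$ obeys Eq. (1) with the potential multiplied by $(-1)^m/i$. The factor $1/i$ replaces $K$ by $iK$, and the factor $(-1)^m$ replaces $\hbar$ by $\hbar\pm\pi$. The transformation is unitary and also applies to complex $\theta$, so $\Gamma$ is unchanged. ∎

At zero quasienergy, a purely imaginary kick is thus a hermitian problem with a different Planck constant. By Theorem 2, its critical line converges to the semiclassical one as $\hbar\to\pi$. The golden mean of Ref. [3] has $\hbar=\pi(\sqrt5-1)\approx3.88$. Making the kick imaginary replaces this by $\hbar-\pi\approx0.74$.

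For small $L$ we can follow the whole passage from a real to an imaginary kick. Write $K=\rho e^{i\phi}$.

**Theorem 4.** *There is an absolute constant $L_0>0$ such that, for $L\le L_0$, each $\phi$ has exactly one critical modulus $K_c$. The model is localized for $\rho<K_c$ and extended for $\rho>K_c$. Uniformly in $\phi$ and $\hbar$,*

$$
\log\frac{\tan L}{K_c}=\frac{L^2}{6}\,(1-\cos\hbar\cos2\phi)\,[1+O(L^2)], \tag{12}
$$

$$
\frac{\partial\log K_c}{\partial\phi}=-\frac{L^2}{3}\sin2\phi\,[\cos\hbar+O(L^2)]. \tag{13}
$$

*Proof.* By Eq. (9), $F=\log(K_*/\rho)+S$ with $S=\sum_na_n\rho^{2n}\cos2n\phi$. Hence $S=O(\rho^2)$ and $\rho\,\partial_\rho F=-1+O(\rho^2)$. Fix a small absolute $\rho_0$ such that $F$ decreases strictly in $\rho$ on $(0,\rho_0]$. Since $K_*=L+O(L^3)$, we have $F<0$ on the circle $\rho=\rho_0$ when $L$ is small. The maximum principle in $\lambda$ extends this to all $\rho\ge\rho_0$. So there is a unique root, and it satisfies $K_c=L+O(L^3)$.

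Next we compute $a_1$. For $y>0$,

$$
\cot t=\frac2L\sum_{j\ge0}(-1)^je^{i(2j+1)z}-\sum_{l\ \rm odd}b_le^{ilz}.
$$

The first sum is $1/t$. The second is the Fourier series of $1/t-\cot t=t/3+\cdots$, whose Taylor coefficients are nonnegative. Thus $b_l=b_{-l}$, $0<b_l\le C(L/\pi)^{|l|}$, and $b_1=L/6+O(L^3)$. Equation (7) gives

$$
a_1=\frac12\sum_{l=1,3,\dots}b_l\Big[\frac2L(-1)^{(l-1)/2}-b_l\Big]\cos l\hbar=\frac{\cos\hbar}{6}+O(L^2). \tag{14}
$$

The error term remains $O(L^2)$ after two derivatives in $\hbar$.

On the line $y_a$ we have $|\cot t|<1/k$, and the first two $z$-derivatives of $\cot t$ are bounded by an absolute constant. Since $|w_j|\le n$, the coefficient $a_n$ and its first two $\hbar$-derivatives are $O(n^4k^{-2n})$ for all real $\hbar$. Therefore, for $\rho\le2L$, the remainder

$$
R(\phi,\hbar)=S-\tfrac16\rho^2\cos\hbar\cos2\phi
$$

has $C^2$ norm $O(L^4)$.

Let $W=1-\cos\hbar\cos2\phi$. Its zeros form the lattice generated by $(\pi/2,\pi)$ and $(0,2\pi)$. Also, $W$ is at least a constant times the squared distance to this lattice. By the symmetries of $a_n$, the function $R$ is even and is periodic under the lattice. Its gradient therefore vanishes at the lattice points, and

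$$
R(\phi,\hbar)-R(0,0)=O(L^4W).
$$

Now take $\rho=\tan L$. The series (9) is continuous in $\hbar$, so at $\phi=\hbar=0$ it equals $F_0(\tan L)=0$. Consequently

$$
F\big|_{\rho=\tan L}=-\tfrac16W\tan^2L+O(L^4W).
$$

The mean value theorem in $\log\rho$ gives Eq. (12). Finally, $|\sin2n\phi|\le n|\sin2\phi|$ implies

$$
\partial_\phi F=-\tfrac13\rho^2\sin2\phi\,[\cos\hbar+O(L^2)]
$$

near the root. Implicit differentiation gives Eq. (13). ∎

Equation (12) shows that for $L\le L_0$ the semiclassical line is the exact envelope of the localized phase. It is approached as $(\phi,\hbar)\to(0,0)$ or $(\pi/2,\pi)$, and it is never reached at irrational $\hbar/2\pi$.

Equation (13) fixes the direction of motion as $\phi$ increases from $0$ to $\pi/2$, provided $|\cos\hbar|$ exceeds an absolute multiple of $L^2$. The critical line moves monotonically toward the semiclassical line if $\cos\hbar<0$, and monotonically away from it if $\cos\hbar>0$. The golden mean has $\cos\hbar\approx-0.737$. To leading order the gap (12) then falls from $0.290L^2$ to $0.044L^2$, which accounts for the near coincidence seen in Ref. [3]. At $\hbar=\pi(\sqrt5-2)$, the same change of kick raises the gap from $0.044L^2$ to $0.290L^2$.

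The series also gives explicit ranges. Take the golden mean, $L\le1$ and $0<\kappa\le0.9$. We have $b_1\ge L/6$ and $\sum_{l>0}b_l=\frac12(1/L-\cot L)<0.179L$, so Eq. (14) gives $a_1<-0.1$. With $s=\kappa^2/k^2$, the bound in Eq. (9) gives

$$
\sum_{n=3,5,\dots}|a_n|\kappa^{2n-2}\le\frac1{\kappa^2}\left[\frac12\log\frac{1+\sqrt{1+s}}{1+\sqrt{1-s}}-\frac s4\right]<0.08 .
$$

Hence

$$
F|_{K=i\kappa}-F|_{K=\kappa}=-2\sum_{n\ \rm odd}a_n\kappa^{2n}>0.04\,\kappa^2 .
$$

Throughout this range the imaginary kick favors localization. By Theorem 3 it does the opposite at $\hbar=\pi(\sqrt5-2)$.

A decohering perturbation should make a system more classical whatever the value of $\hbar$, and Ref. [3] adopts this as its test. The complex kick fails it. For a purely imaginary kick the problem is again hermitian, the direction of the shift depends on $\cos\hbar$, and the sum rule (10) keeps some complex kicks away from the semiclassical line at every $\hbar$. These conclusions concern the Lyapunov exponent at zero quasienergy. We have not treated wave packets or other quasienergies, nor located the re-entrant window of Ref. [3]. Whether $|K|>\tan L$ implies $\gamma=0$ for all $L<\pi/2$, as it does for $L\le L_0$, remains open.

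---

[1] W. H. Zurek and J. P. Paz, Physica D **83**, 300 (1995).

[2] N. Hatano and D. R. Nelson, Phys. Rev. Lett. **77**, 570 (1996).

[3] I. I. Satija and A. K. Pattanayak, Phys. Rev. E **65**, 045205 (2002).

[4] A. Avila, Acta Math. **215**, 1 (2015); see Theorems 5 and 6 of arXiv:0905.3902 and the discussion preceding them.

[5] Y. Liu, Y. Wang, X.-J. Liu, Q. Zhou and S. Chen, Phys. Rev. B **103**, 014203 (2021).

[6] S. Longhi, *Non-Hermitian Maryland model*, arXiv:2106.00230.

[7] L. Ge, S. Jitomirskaya and J. You, *Kotani theory, Puig's argument, and stability of the Ten Martini Problem*, arXiv:2308.09321.

[8] P. Chatterjee, B. P. Mandal and R. Modak, *Quantum-to-semiclassical Husimi dynamics of non-Hermitian localization transitions*, arXiv:2603.07178.

[9] F. Klopp and I. Oltman, *The spectrum of the discrete Mathieu operator with nonreal coupling*, arXiv:2610.27487.

[10] S. Fishman, D. R. Grempel and R. E. Prange, Phys. Rev. Lett. **49**, 509 (1982).

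[11] J. Bourgain and S. Jitomirskaya, J. Stat. Phys. **108**, 1203 (2002); S. Jitomirskaya, D. A. Koslover and M. S. Schulteis, Ergodic Theory Dynam. Systems **29**, 1881 (2009).

[12] S. Jitomirskaya and W. Liu, Commun. Pure Appl. Math. **70**, 1025 (2017).

[13] R. Han and C. A. Marx, *Large coupling asymptotics for the Lyapunov exponent of quasi-periodic Schrödinger operators with analytic potentials*, arXiv:1612.04321.

[14] B. Simon, *Equilibrium measures and capacities in spectral theory*, arXiv:0711.2700.
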